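# Revealed Implicit Knowledge and Interpolation for Common Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** An individual cannot report implicit knowledge of propositions of which she is unaware. Evidence about it has to come from awareness, explicit knowledge, and explicit common knowledge. We show that, in partitional awareness structures, it is decidable whether two hypotheses about implicit knowledge can be told apart by a finite test of this kind. We construct such a test whenever one exists. The problem is 2EXPTIME-complete, and it is EXPTIME-complete if the only non-trivial group is the set of all individuals. It is also decidable whether two hypotheses have the same testable implications. The case of full awareness yields the decidability and exact complexity of Craig interpolant existence for multi-agent S5 with common knowledge.

**Keywords:** Unawareness, implicit knowledge, common knowledge, testability, interpolation.

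**JEL-Classifications:** D83, C70.

## 1 Introduction

Computer science and economics approach unawareness from different primitives. The awareness structures of Fagin and Halpern (1988) (*FH models*) start from implicit knowledge. The unawareness structures of Heifetz, Meier, and Schipper (2006) (*HMS models*) start from explicit knowledge. Belardinelli and Schipper (2024) add implicit knowledge to HMS models and prove the two approaches equivalent. They leave open the main objection of the economist in their introductory dialogue: can claims about implicit knowledge be tested, and what would a theory of revealed implicit knowledge look like?

We take a test to be a finite statement about facts, awareness, explicit knowledge, and explicit common knowledge, in a prescribed vocabulary. Two questions arise. First, given two hypotheses, is there a test on whose outcome they disagree? Second, do they differ in their testable implications at all? A short exchange between an experimenter (X) and a theorist (T) shows the difficulty.

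> **X:** You say that my subject implicitly knows something she has never thought about. What should I look for?
>
> **T:** On my theory, it is determined by what she and the others explicitly know about each other's knowledge.
>
> **X:** Up to which order?
>
> **T:** That depends on the situation. But you may also check what is common knowledge in any group.
>
> **X:** Then give me one questionnaire that works in every situation, or tell me that there is none.
>
> **T:** I could try questionnaires one after another.
>
> **X:** And when would you give up?

The experimenter's request contains a basic problem of epistemic logic. When everybody is aware of everything, a test that separates $\varphi$ from $\neg\psi$ using their shared atoms is a Craig interpolant for $\varphi\to\psi$. Studer (2009) showed that common knowledge destroys the interpolation property. Positive results restrict its use, for instance to propositional arguments (Fang, Liu, and van Ditmarsch, 2019).

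For a logic without interpolation, one asks instead whether the existence of an interpolant is decidable. Kurucz, Wolter, and Zakharyaschev (2025) survey the logics for which this has been studied, and the logic of common knowledge is not among them. Jung and Kołodziejski (2025) decide separability of fixpoint formulas by basic modal formulas, but such separators cannot use common knowledge. To our knowledge, the problem for the logic of common knowledge was not known to be decidable.

We answer both questions for partitional models, with arbitrary groups and arbitrary propositionally generated awareness. The existence of a separating test is decidable, and a test can be computed in doubly exponential time (Proposition 2). The bound is optimal for three individuals (Proposition 4). If common knowledge is only ever among all individuals, the problem is EXPTIME-complete, and so no harder than validity (Proposition 3). Inclusion between the testable implications of two hypotheses is decidable as well (Proposition 5).

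Our algorithm follows the type elimination of Pratt (1979), applied to sets of types as in Jung and Wolter (2021) and Artale et al. (2023). Jung, Kołodziejski, and Wolter (2026) compute interpolants in this tradition for hybrid logics. That line of work certifies inseparability by a pair of bisimilar models. For common knowledge such a pair of ordinary models need not exist (Proposition 1). The new step is a finite certificate that yields a different pair of models for each depth of test. It uses reflexivity to stretch chains of communication until a test can see which transitions occur along them, but not their order.

## 2 FH Models, Hypotheses, and Tests

Let $I$ be a finite set of individuals and $\mathsf{At}$ a countably infinite set of atoms. Let $\mathcal G$ be a list of non-empty groups $G\subseteq I$ that includes all singletons. Both $I$ and $\mathcal G$ are part of the input of our algorithms.

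**Definition 1 (FH Model)** A *frame* is a set $W$ with an equivalence relation $R_i$ for each $i\in I$. An *FH model* adds, at each state $w$, a set $V(w)\subseteq\mathsf{At}$ of true atoms and sets $\mathcal A_i(w)\subseteq\mathsf{At}$, with $\mathcal A_i$ constant on $R_i$-classes.

These are the partitional, propositionally determined models that Belardinelli and Schipper (2024, Section 6) transform into complemented HMS models and back.

A *$G$-path* from $w$ is a sequence $w=w_0,\dots,w_r$, $r\ge0$, in which consecutive states are $R_i$-related for some $i\in G$. The *$G$-class* $[w]_G$ is the set of endpoints of such paths. The common awareness of $G$ is
$$\mathcal A_G(w)=\bigcap\{\mathcal A_i(v): i\in G,\ v\in[w]_G\}.$$
It is constant on $G$-classes, and $\mathcal A_H(w)\subseteq\mathcal A_G(w)$ if $H\supseteq G$.

**Definition 2 (Hypothesis)** *Hypotheses* are the formulas
$$\varphi::=\top\mid p\mid a_ip\mid\neg\varphi\mid\varphi\wedge\varphi\mid\ell_G^{\varphi}\varphi\qquad(G\in\mathcal G).$$
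The formula $a_ip$ holds at $w$ if $p\in\mathcal A_i(w)$. The formula $\ell_G^\gamma\theta$ holds at $w$ if $\theta$ holds at the end of every $G$-path from $w$ all of whose states satisfy $\gamma$.

Thus $\ell_G:=\ell_G^\top$ is implicit common knowledge and $\ell_i:=\ell_{\{i\}}$ is implicit knowledge. The operator $\ell_G^\gamma$ is a version of relativized common knowledge (van Benthem, van Eijck, and Kooi, 2006). Writing $\mathsf{At}(\theta)$ for the atoms of $\theta$, put
$$a_Gp:=\ell_G\bigwedge_{i\in G}a_ip,\qquad k_G\theta:=\ell_G\theta\wedge\bigwedge_{p\in\mathsf{At}(\theta)}a_Gp .$$
Then $k_i:=k_{\{i\}}$ is explicit knowledge. Moreover, $k_G\theta$ holds exactly when all formulas $k_{i_1}\cdots k_{i_r}\theta$ with $i_1,\dots,i_r\in G$ hold. So $k_G$ is common knowledge as defined in HMS models. The size of a formula is the number of its distinct subformulas.

**Definition 3 (Test)** For a finite *vocabulary* $Q\subseteq\mathsf{At}$, a *$Q$-test* is built from $\top$, $p$, and $a_Gp$, with $p\in Q$, using $\neg$, $\wedge$, and the operators $k_G$, $G\in\mathcal G$. Its *depth* is the nesting depth of these operators. A test $\chi$ *separates* $\varphi$ from $\psi$ if $\varphi\to\chi$ and $\psi\to\neg\chi$ are valid. Given a background theory $\beta$, it *reveals* $\theta$ if it separates $\beta\wedge\theta$ from $\beta\wedge\neg\theta$.

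Write $Q_G(w)=Q\cap\mathcal A_G(w)$. The *$Q$-view* of $w$ consists of $Q\cap V(w)$ and the sets $Q_G(w)$, $G\in\mathcal G$. We use a bounded version, with groups, of the awareness bisimulation of van Ditmarsch et al. (2018).

For states of possibly different models, let $w\sim_0^Qw'$ if they have the same $Q$-view. Let $w\sim^Q_{d+1}w'$ if, in addition, for every $G\in\mathcal G$ each state of $[w]_G$ is $\sim_d^{Q_G(w)}$-related to a state of $[w']_G$, and conversely.

**Lemma 1** *We have $w\sim_d^Qw'$ if and only if $w$ and $w'$ satisfy the same $Q$-tests of depth at most $d$. The relation has finitely many classes, each defined by such a test. Hence no $Q$-test separates $\varphi$ from $\psi$ if and only if, for every $d$, some $\varphi$-state is $\sim^Q_d$-related to some $\psi$-state.*

*Proof.* Use induction on $d$. Let $w\sim_{d+1}^Qw'$ and consider a $Q$-test $k_G\theta$ of depth at most $d+1$. If $\mathsf{At}(\theta)\not\subseteq Q_G(w)$, it is false at both states. Otherwise $\theta$ is a $Q_G(w)$-test and the induction hypothesis applies.

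Conversely, the class of $w$ is defined by the description of its $Q$-view together with, for each $G$,
$$k_G\Big(\bigvee_v\chi_v\Big)\wedge\bigwedge_v\neg k_G\neg\chi_v .$$
Here the $\chi_v$ define the finitely many $\sim_d^{Q_G(w)}$-classes that meet $[w]_G$. For the last claim, if no such pair exists for some $d$, the disjunction of the classes of $\varphi$-states separates. ∎

In particular, $\sim_d^Q$ becomes finer as $d$ or $Q$ grows.

## 3 Gluing Models

A *tagged frame* is a frame with a root and a label, called a *tag*, at each point. A finite one is a *piece*.

**Definition 4 (Alike Frames)** Two tagged frames are *$d$-alike* if there are relations ${\simeq_0}\supseteq\dots\supseteq{\simeq_d}$ between their points such that

- the roots are $\simeq_d$-related;
- related points have the same tag, and either both are roots or neither is;
- if $x\simeq_{e+1}x'$ and $H\in\mathcal G$, each point of $[x]_H$ is $\simeq_e$-related to a point of $[x']_H$, and conversely.

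We use two kinds of pieces. In an *$i$-cell*, $R_i$ relates all points and every other relation is the identity. Two $i$-cells with the same root tag and the same set of non-root tags are $d$-alike for all $d$: relate the roots, and relate non-roots with equal tags.

For the second kind, let $G=\{g_1,\dots,g_n\}$ with $n\ge2$. Let $\pi=m_0\,i_1\,m_1\cdots i_r\,m_r$ be a sequence of tags $m_h$ and individuals $i_h\in G$. Its *links* are the triples $(m_{h-1},i_h,m_h)$. A *block* is a line of $(2d+1)n$ edges, labelled periodically $g_1,\dots,g_n$ from left to right.

The *padded line* $L_d(\pi)$ consists of blocks $0,\dots,r$ in a row. All points of block $h$ have tag $m_h$, and an edge labelled $i_h$ joins block $h-1$ to block $h$. The root is the left end, and $R_i$ is the equivalence relation generated by the edges labelled $i$.

The next argument is familiar from locally testable languages (see Place, van Rooijen, and Zeitoun, 2013).

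**Lemma 2 (Padding)** *(i) If $H\not\supseteq G$, two points in the same $H$-class of $L_d(\pi)$ are at most $n$ edges apart. (ii) If $\pi$ and $\pi'$ have the same first tag, the same last tag, and the same set of links, then $L_d(\pi)$ and $L_d(\pi')$ are $d$-alike.*

*Proof.* (i) Any $n+1$ consecutive edges include at most one joining edge, and so carry all labels in $G$.

(ii) The *$e$-window* of $x$ is the part of the line within $en+1$ edges of $x$, with its tags, labels, direction, and the position of $x$. Let $x\simeq_ex'$ if their $e$-windows are isomorphic. The roots are related, and only a root has nothing to its left.

Let $x\simeq_{e+1}x'$ and $y\in[x]_H$. If $H\not\supseteq G$, then by (i) the point at the same offset from $x'$ matches $y$.

If $H\supseteq G$, each line is a single $H$-class, and it suffices to find the $e$-window of $y$ anywhere in $L_d(\pi')$. This window is no longer than a block. If it is cut short by an end of the line, it lies in the first or last block, and these are the same in both lines. Otherwise it lies in one block or in two adjacent blocks. The same block or pair of blocks occurs in $L_d(\pi')$. ∎

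We now glue pieces together. Suppose that each tag $m$ has a set $D(m)$ of *hidden values* and an index set $J(m)$. For each $j\in J(m)$ and $t\in D(m)$, let $\mathsf P(m,j,t)$ be a piece. Each of its points carries a tag $m'$ and a value $t'\in D(m')$, and its root carries $(m,t)$.

**Definition 5 (Glued Frame)** To form $F(m,t)$, start with a root carrying $(m,t)$. At each point carrying $(m',t')$ attach, for each $j\in J(m')$, a fresh copy of $\mathsf P(m',j,t')$, identifying its root with that point. Repeat this at all new points, indefinitely. Let $R_i$ be the equivalence relation generated by the relations $R_i$ of the pieces.

**Lemma 3 (Gluing)** *Suppose $\mathsf P(m,j,t)$ and $\mathsf P(m,j,t')$ are $d$-alike for all $m$, all $j\in J(m)$, and all $t,t'\in D(m)$. Then so are $F(m,t)$ and $F(m,t')$.*

*Proof.* Each point has an address $\sigma=(j_1,x_1)\cdots(j_r,x_r)$, where $x_h$ is a non-root point of the $h$-th piece on the way to it. Put $\sigma\simeq_e\sigma'$ if the addresses have the same indices and $x_h\simeq_ex'_h$ for all $h$. This is well defined, because related points have equal tags, so the next pieces are again $d$-alike. The first two conditions of Definition 4 are immediate.

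The pieces form a tree, and two pieces share at most one point. So two points are $H$-connected exactly when, in each piece on the route between them, the points of entry and exit are $H$-connected inside that piece.

Let $\sigma\simeq_{e+1}\sigma'$ and $\tau\in[\sigma]_H$. The route from $\sigma$ to $\tau$ first ascends through some pieces, each time from $x_h$ to the root. It may then cross one piece between non-root points. Finally it descends through some pieces, each time from the root.

Copy this route from $\sigma'$, using Definition 4 once in each piece. Each use starts at $\simeq_{e+1}$-related points. Roots are answered by roots and non-roots by non-roots. The result is a point $\tau'\in[\sigma']_H$ with $\tau\simeq_e\tau'$. The converse is symmetric. ∎

Padding already produces the situation in the dialogue. Let $I=\{1,2\}\in\mathcal G$. Suppose at most one of $p_1,p_2,p_3$ is true at a state. The *level* of the state is the index of the true atom, or $0$ if there is none. States of level $0$ or $3$ are *blank*. Let $\beta_0$ say that the current state is blank, that its $I$-class contains a state of level $1$, and that the following is implicit common knowledge:

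- at most one of $p_1,p_2,p_3$ is true;
- both individuals are aware of $p_1,p_2$ and unaware of $p_3$;
- levels within an $R_i$-class differ by at most one.

**Proposition 1** *Let $\Psi=\{p_1,p_2\}$. Any two $\beta_0$-states that satisfy the same $\Psi$-tests agree on $\ell_1\neg p_3$. Yet no $\Psi$-test reveals $\ell_1\neg p_3$ given $\beta_0$.*

*Proof.* Given $\beta_0$, the formula $\ell_1\neg p_3$ holds exactly if the level is $0$. This is the case exactly if some path through blank states leads to level $1$. For each length, a $\Psi$-test expresses the existence of such a path. This proves the first claim.

For the second, take the padded lines for the level sequences
$$0\,1\,2\,3\,2\,1\,0\qquad\text{and}\qquad3\,2\,1\,0\,1\,2\,3,\tag{1}$$
with all joining edges labelled $1$. Tag each point as blank, $1$, or $2$. Both sequences begin and end blank, and they have the same six links. By Lemma 2 the roots are $\sim_d^\Psi$-related. Both satisfy $\beta_0$, and they disagree on $\ell_1\neg p_3$. ∎

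## 4 From Hypotheses to Tests

Fix hypotheses $\varphi,\psi$ and a vocabulary $\Psi$, and let $\Phi=\Psi\cup\mathsf{At}(\varphi)\cup\mathsf{At}(\psi)$. Let $\mathsf{Cl}_0$ consist of the subformulas of $\top,\varphi,\psi$ and of all $p$ and $a_Gp$ with $p\in\Phi$. Obtain $\mathsf{Cl}$ by adding the subformulas of $\ell_i(\gamma\to\xi)$ for each $\xi=\ell_G^\gamma\theta\in\mathsf{Cl}_0$ and $i\in G$. This set has polynomial size.

**Definition 6 (Type)** A *type* is a set $t\subseteq\mathsf{Cl}$ that respects $\top,\neg,\wedge$ and has the following property. If $t$ contains $\xi=\ell_G^\gamma\theta$ and $\gamma$, then it contains $\theta$ and, if $\xi\in\mathsf{Cl}_0$, also $\ell_i(\gamma\to\xi)$ for all $i\in G$.

Write $t\approx_it'$ if $t$ and $t'$ agree on all formulas of the forms $a_ip$ and $\ell_i\theta$. This is an equivalence relation. A *$G$-demand* of $t$ is a formula $\ell_G^\gamma\theta\in\mathsf{Cl}\setminus t$. A sequence of types *meets* it if all of them contain $\gamma$ and the last one omits $\theta$.

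The set $\mathrm{tp}(w)$ of formulas in $\mathsf{Cl}$ true at a state $w$ is a type, and $R_i$-related states have $\approx_i$-related types. For $Q\subseteq\Psi$, each type specifies a $Q$-view through the formulas $p$ and $a_Gp$.

**Lemma 4** *Assign a type $\tau(w)$ to each point of a frame, so that $R_i$-related points have $\approx_i$-related types. Suppose every $G$-demand of $\tau(w)$ is met along a $G$-path from $w$. Read off $V$ and $\mathcal A_i$ from $\tau$. Then $\mathrm{tp}(w)=\tau(w)$ for all $w$.*

*Proof.* Use induction on formulas. The only non-trivial case is $\xi=\ell_G^\gamma\theta$. If $\xi\notin\tau(w)$, it is a demand, and so it is false at $w$.

Let $\xi\in\tau(w)$. Then $\xi$ is passed along each $i$-step, $i\in G$, between $\gamma$-states. For $\xi\in\mathsf{Cl}_0$ this happens through $\ell_i(\gamma\to\xi)$. Otherwise $\xi$ is itself an $\ell_i$-formula. So $\theta$ holds at the end of each $G$-path of $\gamma$-states from $w$. ∎

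Applied to the set of all realized types with the relations $\approx_i$, the lemma shows that every satisfiable hypothesis has a finite model.

A *mosaic* is a pair $m=(Q,S)$, where $Q\subseteq\Psi$ is its vocabulary and $S$ is a non-empty set of types with the same $Q$-view. We write $t\in m$ for $t\in S$, and $Q_G(m)$ for the $G$-component of this view.

A *$G$-link* is a triple $(m,i,m')$ with mosaics $m,m'$ and $i\in G$. Let $\mathcal E$ be a set of $G$-links that is *symmetric*, that is, closed under exchanging $m$ and $m'$. Its *lift* $\Gamma(\mathcal E)$ is the graph whose vertices are the pairs $(m,t)$ with $t\in m$. Over each link $(m,i,m')\in\mathcal E$ it has an $i$-edge from $(m,t)$ to $(m',t')$ whenever $t\approx_it'$.

**Definition 7 (Support)** A type $t$ *explores* $(m,\mathcal E)$ for $G$ if $t\in m$ and

- **(E1)** the connected component of $(m,t)$ in $\Gamma(\mathcal E)$ has an edge over every link in $\mathcal E$;
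- **(E2)** every $G$-demand of $t$ is met along a walk in $\Gamma(\mathcal E)$ from $(m,t)$.

A set $\mathcal V$ of mosaics *supports* $m$ if, for each $G\in\mathcal G$, there are a mosaic $m_G$ and a symmetric set $\mathcal E_G$ of $G$-links such that

- $m_G$ and all mosaics in $\mathcal E_G$ belong to $\mathcal V$ and have vocabulary $Q_G(m)$;
- every $t\in m$ explores $(m_G,\mathcal E_G)$ for $G$.

A set is *self-supporting* if it supports all of its members.

All types in $m$ must cover the same links, but each may do so in its own order. A bisimulation would require them to move in step.

Let $\mathcal V_0$ be the set of all mosaics and $M=|\mathcal V_0|$, which is at most doubly exponential. Let $\mathcal V_{r+1}$ be the set of mosaics supported by $\mathcal V_r$. Support is monotone, so the sequence decreases and $\mathcal V_M$ is self-supporting.

**Lemma 5** *Whether $\mathcal V$ supports $m$ can be decided in time polynomial in $|\mathcal V|$, the number of types, and the size of the input.*

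*Proof.* For each $G$, try each $m_G\in\mathcal V$ that has vocabulary $Q_G(m)$ and contains the types of $m$. Start with the set $\mathcal E$ of all admissible links. As long as some link violates (E1) for some $t\in m$, delete it and its reverse.

Components grow with the set of links. So every symmetric set of admissible links that satisfies (E1) for all $t\in m$ stays inside $\mathcal E$, and the final $\mathcal E$ is the largest such set. Condition (E2) is monotone, so it suffices to check it for this $\mathcal E$. That is a reachability problem. ∎

We next attach to each state $w$ a mosaic $\mu_r^Q(w)$ with vocabulary $Q$. It lists the types that an observer has not excluded after $r$ rounds. Let $\mu_0^Q(w)$ contain all types with the $Q$-view of $w$. Let $\mu_{r+1}^Q(w)$ contain those types with this view that, for every $G$, explore $(\mu_r^{Q'}(w),\mathcal E)$, where $Q'=Q_G(w)$ and
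$$\mathcal E=\{(\mu_r^{Q'}(v),\,i,\,\mu_r^{Q'}(u)) : v\in[w]_G,\ i\in G,\ vR_iu\}.\tag{2}$$

**Lemma 6** *(i) We have $\mathrm{tp}(w)\in\mu_r^Q(w)$ and $\mu_r^Q(w)\in\mathcal V_r$. (ii) There is a $Q$-test $\chi_{r,Q,t}$ that holds exactly at the states $w$ with $t\in\mu_r^Q(w)$. For $r\le M$, these tests can be constructed in time polynomial in $M$ and the size of the input.*

*Proof.* Both claims are clear for $r=0$. Assume them for $r$.

(i) For $\mathcal E$ as in (2), the map $v\mapsto(\mu_r^{Q'}(v),\mathrm{tp}(v))$ sends $G$-paths in $[w]_G$ to walks in $\Gamma(\mathcal E)$. Every link arises from a step in $[w]_G$, which gives (E1) for $\mathrm{tp}(w)$. Every demand is met along an actual path, which gives (E2). So $\mathrm{tp}(w)\in\mu_{r+1}^Q(w)$. The sets (2) also witness that $\mathcal V_r$ supports $\mu_{r+1}^Q(w)$.

(ii) For a mosaic $m$ with vocabulary $Q'$, a Boolean combination $\chi_m$ of the tests $\chi_{r,Q',s}$ expresses $\mu_r^{Q'}(w)=m$. Let $\chi_{r+1,Q,t}$ first state that $w$ has the $Q$-view of $t$. This fixes $Q'=Q_G(w)$ for each $G$, and all members of $G$ are aware of $Q'$ throughout $[w]_G$. Therefore $(m,i,m')$ belongs to (2) exactly if $w$ satisfies
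$$\neg k_G\neg(\chi_m\wedge\neg k_i\neg\chi_{m'}).$$
Whether $t$ explores $(\mu_r^{Q'}(w),\mathcal E)$ is a polynomial-time function of the truth values of these tests and of the $\chi_m$. Write this function as a Boolean circuit of polynomial size and substitute the tests for its inputs. Each round adds polynomially many subformulas. ∎

## 5 From Mosaics to Models

It remains to show that no test can distinguish the types of a surviving mosaic. We first deal with changes of vocabulary.

Call an FH model on a glued frame *$d$-padded* if every point $w$ has a vocabulary $Q(w)$ and every piece is as follows.

- For some $G$, it is a line $L_d(\pi)$ for $G$, or an $i$-cell with $G=\{i\}$. Its *far* points are those outside the first block of the line, or the non-root points of the cell.
- If its root $o$ has vocabulary $Q$, then its far points have vocabulary $Q_G(o)$ and its other points have vocabulary $Q$.

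A *move* leads from a pair $(v,Q)$ to a pair $(u,Q_H(v))$ with $H\in\mathcal G$ and $u\in[v]_H$.

**Lemma 7** *Consider a $d$-padded model with root $w_0$. If $(w,Q^*)$ is reached from $(w_0,Q(w_0))$ in at most $d$ moves, then $Q^*\subseteq Q(w)$.*

*Proof.* The set $Q(w)$ is the intersection of $Q(w_0)$ with one set $\mathcal A_G(o)$ for each piece in which the address of $w$ uses a far point. Fix such a piece $\mathsf P$, with group $G$, root $o$, and far point $x$. We show $Q^*\subseteq\mathcal A_G(o)$.

Let $\rho(v)$ be the point of $\mathsf P$ through which a state $v$ is attached to $\mathsf P$. Then $\rho(w_0)=o$ and $\rho(w)=x$. If $u\in[v]_H$ and $\rho(u)\ne\rho(v)$, then both images lie in $[v]_H$ and are $H$-connected inside $\mathsf P$.

A move with $H\not\supseteq G$ does not shift the image in a cell. In a line it shifts the image by at most $|G|$ edges, by Lemma 2, while $x$ is more than $d|G|$ edges from $o$. So some move, say from $v$, has $H\supseteq G$ and shifts the image. Then $[v]_H$ meets $\mathsf P$ and hence contains $o$. Thus $Q^*\subseteq\mathcal A_H(v)=\mathcal A_H(o)\subseteq\mathcal A_G(o)$. ∎

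**Lemma 8** *If $(Q,S)$ belongs to a self-supporting set $\mathcal V$, then for every $d$ there are pairwise $\sim_d^Q$-related states $w_t$, $t\in S$, with $\mathrm{tp}(w_t)=t$.*

*Proof.* Use the mosaics in $\mathcal V$ as tags and their types as hidden values. The indices are the formulas $\xi=\ell_G^\gamma\theta\in\mathsf{Cl}$. For each $m\in\mathcal V$ and $G$, fix $(m_G,\mathcal E_G)$ as in Definition 7.

Given $\xi$ and $t\in m$, choose a closed walk in $\Gamma(\mathcal E_G)$ from $(m_G,t)$ that passes over every link of $\mathcal E_G$. If $\xi$ is a demand of $t$, let the walk begin with a segment that meets $\xi$. Such a walk exists by (E1), (E2), and symmetry. Define $\mathsf P(m,\xi,t)$ as follows.

- If $G=\{i\}$, take the $i$-cell consisting of a root $(m,t)$ and a copy of each vertex of the walk. Its non-root tags are $m_G$ and the mosaics in $\mathcal E_G$, whatever $t$ is.
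- If $|G|\ge2$, put $(m,t)$ in front of the walk, joined to it by $g_1$, and take the padded line. Each block carries the type of its vertex. Whatever $t$ is, the first tag is $m$, the last tag is $m_G$, and the set of links is $\mathcal E_G\cup\{(m,g_1,m_G)\}$.

By Lemmas 2 and 3, the frames $F((Q,S),t)$, $t\in S$, are pairwise $d$-alike. In each of them, $R_i$-related points have $\approx_i$-related types, and each demand is met in the piece that it indexes. By Lemma 4, we obtain FH models in which each state has its assigned type. These models are therefore $d$-padded.

Take two of them. We show by induction on $e$ that $w\sim_e^{Q^*}w'$ whenever $w\simeq_ew'$ and $(w,Q^*)$ is reached from the root in at most $d-e$ moves. The states $w$ and $w'$ have the same tag, so they have the same $Q(w)$-view. By Lemma 7 they have the same $Q^*$-view. If $e>0$, Definition 4 matches $[w]_H$ and $[w']_H$ by $\simeq_{e-1}$. Each $(u,Q^*_H(w))$ with $u\in[w]_H$ is reached in one more move, so the induction hypothesis applies. The case $e=d$ at the roots proves the lemma. ∎

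We can now state the main result.

**Proposition 2** *No $\Psi$-test separates $\varphi$ from $\psi$ if and only if $\mathcal V_M$ contains a mosaic $(\Psi,S)$ with $\varphi\in s$ and $\psi\in t$ for some $s,t\in S$. Separability is decidable in doubly exponential time. If a separating test exists, one can be constructed within the same bound.*

*Proof.* If there is such a mosaic, apply Lemmas 8 and 1. Otherwise let
$$\chi=\bigvee_{s\ni\varphi}\chi_{M,\Psi,s}.$$
By Lemma 6, $\chi$ holds at every $\varphi$-state. At a $\psi$-state $w$, the mosaic $\mu_M^\Psi(w)$ lies in $\mathcal V_M$ and contains $\mathrm{tp}(w)$. So it has no type containing $\varphi$, and $\chi$ fails at $w$. The time bounds follow from Lemmas 5 and 6. ∎

**Corollary 1** *Given a background theory $\beta$, a formula $\theta$, and a vocabulary $\Psi$, one can decide whether some $\Psi$-test reveals the implicit knowledge $\ell_i\theta$, and compute such a test if there is one.*

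## 6 Complexity

### 6.1 Common Knowledge among All Individuals

**Proposition 3** *If $|I|\ge2$ and $\mathcal G$ consists of $I$ and the singletons, separability is EXPTIME-complete.*

*Proof.* A formula is separable from itself exactly if it is unsatisfiable. Satisfiability for S5 with common knowledge and at least two agents is EXPTIME-hard (Halpern and Moses, 1992). This gives the lower bound.

Call a mosaic *small* if it has at most three types. The number $n$ of small mosaics is at most exponential. By Lemma 5, repeated deletion finds the largest self-supporting set of small mosaics in exponential time. By Lemma 8, it suffices to show the following: if $\varphi$ and $\psi$ are inseparable, then some self-supporting set of small mosaics contains a mosaic as in Proposition 2.

Take a $\varphi$-state $x_0$ and a $\psi$-state $y_0$, in disjoint models, with $x_0\sim_{n+2}^\Psi y_0$. Put $X=[x_0]_I$, $Y=[y_0]_I$, and $Q^\circ=\Psi_I(x_0)=\Psi_I(y_0)$. For $Q^\circ\subseteq Q\subseteq\Psi$, a *$(Q,j)$-sample* is a set $U\subseteq X\cup Y$ of at most three pairwise $\sim_j^Q$-related states that meets both $X$ and $Y$.

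Let $\mathcal U_j$ be the set of mosaics $(Q,\mathrm{tp}(U))$ of such samples. These sets decrease, so $\mathcal U_j=\mathcal U_{j+1}$ for some $j\le n$. This set contains $(\Psi,\{\mathrm{tp}(x_0),\mathrm{tp}(y_0)\})$. We show that it supports each of its members $m$. Let $m$ come from a $(Q,j+1)$-sample $U$.

*The case $G=\{i\}$.* Put $Q'=Q_G(m)$, which includes $Q^\circ$, and $m_G=(Q',\mathrm{tp}(U))$. Let $v$ lie in the $R_i$-class of a member of $U$. In the $R_i$-class of each other member choose a state $\sim_j^{Q'}$-related to $v$. Together with $v$, these states form a $(Q',j)$-sample. Link its mosaic to $m_G$ in both directions, and do so for every $v$. Each type of $m$ has an edge over each of these links, and each of its demands is met along one such edge.

*The case $G=I$.* Here $Q_I(m)=Q^\circ$. For a $(Q^\circ,j)$-sample $U'$ write $m(U')=(Q^\circ,\mathrm{tp}(U'))$, and put $m_I=m(U)$. Let $\mathcal E_I$ contain $(m(U'),i,m(U''))$ whenever $U'\times U''$ contains an $R_i$-related pair from $X$ and one from $Y$. For $x\in U'\cap X$, call $(m(U'),\mathrm{tp}(x))$ a vertex *over* $x$.

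Any two vertices over $x$ are joined by a walk of constant type. Indeed, let them come from $U'$ and $U''$, and pick $y\in U'\cap Y$ and $y'\in U''\cap Y$. By reflexivity we may pass through the samples
$$U',\quad\{x,y\},\quad\{x,y,y'\},\quad\{x,y'\},\quad U''.$$

Next let $xR_ix'$ in $X$. There is $y\in Y$ with $y\sim_{j+1}^{Q^\circ}x$, and then $y'R_iy$ with $y'\sim_j^{Q^\circ}x'$. The samples $\{x,y\}$ and $\{x',y'\}$ give an edge from a vertex over $x$ to one over $x'$.

So every path in $X$ lifts, with some types repeated, from any vertex over its first state. This gives (E2). All vertices over $X$ lie in one component, which has an edge over every link. This gives (E1). The argument for $Y$ is symmetric. ∎

### 6.2 Common Knowledge in Subgroups

With subgroups, the second exponential cannot be avoided. As in Jung and Wolter (2021) and Artale et al. (2023), we let exponentially many indistinguishable states verify a computation together. We create these states by repeated use of the example in Proposition 1.

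**Proposition 4** *If $I=\{1,2,3\}$ and $\mathcal G$ contains $\{1,2\}$ and $I$, separability is 2EXPTIME-complete.*

*Proof.* Each language in 2EXPTIME is accepted by an alternating Turing machine that halts on all branches and uses $N\ge2$ tape cells, where $\log N$ is polynomial in the length of the input (Chandra, Kozen, and Stockmeyer, 1981). Assume that each non-halting configuration has two moves, numbered $0$ and $1$. Fix an input. We construct hypotheses that are inseparable exactly if it is accepted.

*Monitors.* An *announcement* $\delta$ consists of a tape symbol and a move number. A *monitor value* $z$ consists of a cell $c\in\{0,\dots,N-1\}$, the content of $c$, a head position, and a control state. Let $z_c$ be the initial value for cell $c$.

For a bit $b$, the value $\mathrm{next}(z,\delta,b)$ results from one step of the machine, with the announced symbol taken as the scanned one. The step uses move $b$ in a universal state and the announced move in an existential state. Halting values stay unchanged, and the head stays put rather than leave the tape. The value $z$ *objects* to $\delta$ if its state is rejecting, or if its head is at $c$ and the announced symbol is not the content of $c$.

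A *solution of depth $e\le\infty$* assigns announcements to the binary words of length at most $e$ so that, starting from any $z_c$, no objection arises along any branch. As long as none objects, the $N$ monitors jointly describe an actual configuration. So acceptance yields a solution of infinite depth, and solutions of all finite depths imply acceptance.

*The hypotheses.* The vocabulary $\Psi$ contains $p_1,p_2,\mathit{entry},\mathit{play}$, a bit $b$, and atoms coding an announcement $\delta$. The remaining atoms are $p_3$ and atoms coding a *role*. A role is either a monitor value or "leader $c$" with $1\le c\le N$.

Levels are as in Proposition 1. A *unit* is a $\{1,2\}$-class. An *entry* is a state satisfying $\mathit{entry}$, and a *port* is a blank state that is not an entry. The *successors* of a port are the entries in its $R_3$-class. Let $\beta$ say that the following is implicit common knowledge in $I$.

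1. Everybody is aware of $\Psi$, and all codes are legal. Within an $R_1$- or $R_2$-class, levels differ by at most one, and $\mathit{play}$, $b$, $\delta$, and the role are constant.
2. Each unit contains a port and a state of level $1$. Each port has successors with both values of $b$.
3. Entries have level $0$ in monitor units and level $3$ in leader units.
4. In a unit of leader $c$, $\mathit{play}$ holds exactly if $c=N$. If $c<N$, successors of ports of level $0$ have role $z_c$, and those of ports of level $3$ have role leader $c+1$. If $c=N$, successors have role leader $N$.
5. In a unit with monitor value $z$, if $\mathit{play}$ is false, successors have role $z$. If it is true, $z$ does not object to $\delta$, and successors with bit $b$ have role $\mathrm{next}(z,\delta,b)$.

Written bit by bit, $\beta$ has polynomial size. Let $\varphi$ and $\psi$ say that $\beta$ holds and that the current state is an entry with role $z_0$ and leader $1$, respectively. Under $\beta$ the vocabulary never shrinks, so we write $\sim_e$ for $\sim_e^\Psi$.

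*Inseparability implies acceptance.* Suppose we have pairwise $\sim_e$-related entries with roles $z_0,\dots,z_{c-1}$ and leader $c$, where $c<N$ and $e\ge3$. Then $\mathit{play}$ is false at all of them.

From the entry with role $z_0$, follow a $\{1,2\}$-path $x_0,\dots,x_h$ of level $0$ to a neighbour of a state of level $1$. In the leader's unit choose $y_j\sim_{e-1}x_j$, with $y_0$ the given entry. All $y_j$ are blank. The state $y_0$ has level $3$, while $y_h$ has a neighbour of level $1$ and so has level $0$. Hence for some $j$ the state $y_j$ has level $3$ and $y_{j+1}$ has level $0$.

Some neighbour $y'$ of $y_j$ in its unit satisfies $y'\sim_{e-2}x_{j+1}$. It is blank, and so has level $3$. Each of the monitor units also has a state $\sim_{e-1}$-related to $x_{j+1}$. These states, $y_{j+1}$, and $y'$ are pairwise $\sim_{e-2}$-related. By condition 3, $y_{j+1}$ is a port, so all of them are ports. They have pairwise $\sim_{e-3}$-related successors, whose roles are $z_0,\dots,z_c$ and leader $c+1$.

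By Lemma 1 we may start at $c=1$ with arbitrarily large $e$. So for every $e$ there are pairwise $\sim_{2e}$-related entries with roles $z_0,\dots,z_{N-1}$ and leader $N$. All of them satisfy $\mathit{play}$ and carry the same announcement, to which no monitor objects. For either bit $b$, pass to matching ports and then to matching successors with bit $b$. This lowers the index of $\sim$ by two. Iteration gives a solution of depth $e$. So the input is accepted.

*Acceptance implies inseparability.* Let $f$ be a solution of infinite depth, and fix $d$. To each binary word $\nu$ we assign values of $\mathit{play}$, $b$, $\delta$, and a set of roles. The bit $b$ is the last digit of $\nu$, or $0$ if $\nu$ is empty.

- If $|\nu|=c-1<N-1$, then $\mathit{play}$ is false, $\delta$ is a fixed announcement, and the roles are $z_0,\dots,z_{c-1}$ and leader $c$.
- If $\nu=\nu'u$ with $|\nu'|=N-1$, then $\mathit{play}$ is true, $\delta=f(u)$, and the roles are leader $N$ and the $N$ monitor values reached along $u$.

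A tag is a word $\nu$ with one of the kinds entry, port, level $1$, or level $2$. A hidden value is a role of $\nu$ with a level that fits the kind and condition 3. We attach two kinds of pieces.

- At an entry, attach the padded line from (1) that starts at its level. All its points keep the word and the role, and only its root is an entry.
- At a port, attach a $3$-cell with two entries for $\nu0$ and $\nu1$, whose roles are prescribed by conditions 4 and 5. These are roles of $\nu0$ and $\nu1$.

Pieces with the same root tag are $d$-alike, as in the proof of Proposition 1. The glued models satisfy $\beta$, and tags determine $\Psi$-views. By Lemma 3, the two entries for the empty word give a $\varphi$-state and a $\psi$-state that are $\sim_d$-related.

Since 2EXPTIME is closed under complement, separability is hard for it. Proposition 2 gives the upper bound. ∎

## 7 Comparing Testable Implications

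Two hypotheses may be inseparable although some observations would refute only one of them. We therefore ask whether every $\Psi$-test implied by $\varphi$ is also implied by $\psi$. Lutz and Wolter (2011) use tree automata for the analogous problem in description logic. We use automata on finite graphs.

Fix a finite FH model $\mathsf K$. For a state $w$ of $\mathsf K$, a vocabulary $Q\subseteq\Psi$, and a type $t$, call $(w,Q,t)$ *compatible* if for every $d$ some state of type $t$, in some model, is $\sim_d^Q$-related to $w$. Call a set $Z$ of triples *closed* if each $(w,Q,t)\in Z$ satisfies the following.

- **(Z0)** The type $t$ has the $Q$-view of $w$.
- **(Z1)** If $wR_iv$, then $(v,Q_{\{i\}}(w),s)\in Z$ for some $s\approx_it$.
- **(Z2)** Each $G$-demand of $t$ is met along a sequence of triples $(w_h,Q_G(w),t_h)\in Z$ with $(w_0,t_0)=(w,t)$, where each step has $w_hR_iw_{h+1}$ and $t_h\approx_it_{h+1}$ for some $i\in G$.

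**Lemma 9** *The compatible triples form the largest closed set.*

*Proof.* As $\mathsf K$ is finite, we can choose $e$ so large that two statements hold for all $Q$, $t$, and all $v,w$ in $\mathsf K$. First, if some state of type $t$ is $\sim_e^Q$-related to $w$, then $(w,Q,t)$ is compatible. Second, $v\sim_e^Qw$ implies $v\sim_{e+1}^Qw$.

Let $(w,Q,t)$ be compatible, and take $x\sim_{e+2}^Qw$ of type $t$. Conditions (Z0) and (Z1) follow at once. For (Z2), let $x=x_0,\dots,x_r$ be a $G$-path meeting the demand, and put $Q'=Q_G(w)$. We build a path $w=w_0,\dots,w_r$ with $x_h\sim_{e+1}^{Q'}w_h$.

If $x_hR_ix_{h+1}$, there is $w_{h+1}R_iw_h$ with $x_{h+1}\sim_e^{Q'}w_{h+1}$. Also $x_{h+1}\sim_{e+1}^{Q'}v$ for some $v\in[w]_G$. Then $v\sim_e^{Q'}w_{h+1}$, and the choice of $e$ gives $x_{h+1}\sim_{e+1}^{Q'}w_{h+1}$. The triples $(w_h,Q',\mathrm{tp}(x_h))$ are compatible and witness (Z2).

Conversely, let $Z$ be closed and fix $d$. Glue pieces whose tags are the triples in $Z$. At $(w,Q,t)$ attach, for each $i$, the $i$-cell whose non-root points are all $(v,Q_{\{i\}}(w),s)\in Z$ with $vR_iw$ and $s\approx_it$. For each $G$-demand with $|G|\ge2$, attach the padded line of the sequence in (Z2), preceded by $(w,Q,t)$. By Lemma 4 each point has its assigned type, and by (Z0) the model is $d$-padded.

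Let $\pi$ send each point to the state of $\mathsf K$ in its tag. By (Z1), $\pi$ maps $R_i$-classes onto $R_i$-classes, and so $H$-classes onto $H$-classes. Suppose $(u,Q^*)$ is reached from the root in at most $d-j$ moves. By Lemma 7 and (Z0), $u$ and $\pi(u)$ have the same $Q^*$-view. Induction on $j$ gives $u\sim_j^{Q^*}\pi(u)$. At the root, this shows that each triple in $Z$ is compatible. ∎

We use the following theorem of Bojańczyk (2002), as stated by Bárány and Bojańczyk (2012, Theorem 2). *Whether an alternating parity automaton on node-labelled undirected graphs accepts some finite graph is decidable in time exponential in its number of states.*

**Proposition 5** *It is decidable in doubly exponential time whether every $\Psi$-test implied by $\varphi$ is implied by $\psi$.*

*Proof.* We claim that the answer is negative exactly if some finite model has a $\psi$-state $w$ such that no triple $(w,\Psi,t)$ with $\varphi\in t$ is compatible. If a test $\chi$ is implied by $\varphi$ but not by $\psi$, take a finite model of $\psi\wedge\neg\chi$. Conversely, for such a $w$ there is a $d$ such that no $\varphi$-state is $\sim_d^\Psi$-related to $w$. The negation of the test defining the class of $w$ is then implied by $\varphi$ but not by $\psi$.

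Represent a model by an undirected graph with state nodes and connector nodes. A state node is labelled with its valuation and awareness sets, restricted to $\Phi$. A connector is labelled with an individual. The relation $R_i$ is generated by adjacency to a common connector labelled $i$. By walking along connectors, an alternating automaton can check that $\mathcal A_i$ is constant on the reachable $R_i$-classes, and it can evaluate the formulas of $\mathsf{Cl}$.

Membership in the largest closed set is decided by the following game. At $(w,Q,t)$, Refuter chooses a clause.

- For (Z0), the view is checked.
- For (Z1), Refuter walks to $v$, Verifier names $s$, and the game restarts at the new triple.
- For (Z2), Refuter names a demand, and Verifier walks along a sequence meeting it and names the types. Refuter may restart the game at any triple of the sequence.

A player who walks forever without a restart loses. Verifier wins if there are infinitely many restarts. Her winning triples form a closed set, and any closed set gives her a winning strategy.

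This is the acceptance game of an alternating parity automaton with exponentially many states. Exchanging the players and shifting priorities complements it. By Lemma 9, the condition in the first paragraph is therefore checked by an automaton with exponentially many states. Bojańczyk's theorem completes the proof. ∎

## 8 Logic of Common Knowledge

Let $I\in\mathcal G$. The formulas without awareness and without relativization form the standard logic $\mathrm{S5}^C$ of knowledge and common knowledge, with $\ell_G$ for $C_G$.

An *interpolant* for $\varphi\to\psi$ is a formula $\chi$ of this logic, in the atoms shared by $\varphi$ and $\psi$, such that $\varphi\to\chi$ and $\chi\to\psi$ are valid. The formula $\varphi\wedge\varphi'$ is a *conservative extension* of $\varphi$ if the two have the same consequences in the atoms of $\varphi$.

**Corollary 2** *For $\mathrm{S5}^C$ with at least two individuals, the following hold.*

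1. *Interpolant existence is decidable, and an interpolant can be computed in doubly exponential time whenever one exists.*
2. *Interpolant existence is EXPTIME-complete if $C_I$ is the only common knowledge operator. With subgroups it is 2EXPTIME-complete, and hardness holds for three individuals.*
3. *Conservative extension is decidable in doubly exponential time.*
4. *It is decidable whether a formula with public announcements and common knowledge is equivalent to a formula of $\mathrm{S5}^C$.*

*Proof.* Let $\alpha=\bigwedge_{p\in\Psi}a_Ip$. Given $\alpha$, the operators $k_G$ and $\ell_G$ agree on formulas over $\Psi$. Every S5 model can be given awareness sets that make $\alpha$ true. So, with $\Psi$ the set of shared atoms, interpolants for $\varphi\to\psi$ correspond to $\Psi$-tests that separate $\alpha\wedge\varphi$ from $\alpha\wedge\neg\psi$. This gives part 1 and the upper bounds in part 2.

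For the first lower bound, $\varphi\to\neg\top$ has an interpolant exactly if $\varphi$ is unsatisfiable. For the second, take the hypotheses of Proposition 4, drop the clause on awareness, rename the atoms of $\psi$ outside $\Psi$, and consider $\varphi\to\neg\psi$.

Part 3 is Proposition 5 for $\alpha\wedge\varphi\wedge\varphi'$ and $\alpha\wedge\varphi$, with $\Psi=\mathsf{At}(\varphi)$.

For part 4, public announcements can be effectively eliminated in favour of relativized common knowledge (van Benthem, van Eijck, and Kooi, 2006). This yields an equivalent hypothesis $\theta$. Apply Proposition 2 to $\alpha\wedge\theta$ and $\alpha\wedge\neg\theta$ with $\Psi=\mathsf{At}(\theta)$. Other atoms cannot help, since they may be replaced by $\top$. ∎

## 9 Discussion

Proposition 1 shows that implicit knowledge can be determined by all explicit evidence together and still not be revealed by any single test. Proposition 2 decides when a single test suffices. Proposition 5 decides when two theories of implicit knowledge have the same testable implications.

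The economist in Belardinelli and Schipper (2024) also worries that a measurement may raise awareness. The algorithm can determine whether this is necessary. Let $I\in\mathcal G$. Suppose the experimenter first makes everybody aware of the atoms in $\Theta\subseteq\Psi$, leaving the relations $R_i$ unchanged.

In both hypotheses, replace each $a_ip$ by a fresh atom $o_{i,p}\notin\Psi$ that records the earlier awareness. For $p\in\Phi$, add as implicit common knowledge that $o_{i,p}\to\ell_io_{i,p}$, that $a_ip$ holds if $p\in\Theta$, and that $a_ip\leftrightarrow o_{i,p}$ otherwise. Proposition 2 then decides whether a test after the disclosure tells the original hypotheses apart. So one can list the minimal disclosures that suffice.

The results have three limits. First, we treat explicit knowledge as observable and do not derive it from choices. Second, the proofs use reflexivity to pad lines and symmetry to close walks, so they do not cover non-partitional knowledge or belief. Third, we can check whether a given test captures all testable implications of a hypothesis, but we do not know whether the existence of such a test is decidable.

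## References

Artale, A., J. C. Jung, A. Mazzullo, A. Ozaki, and F. Wolter (2023). Living without Beth and Craig: Definitions and interpolants in description and modal logics with nominals and role inclusions. *ACM Transactions on Computational Logic* 24.

Bárány, V. and M. Bojańczyk (2012). Finite satisfiability for guarded fixpoint logic. *Information Processing Letters* 112. arXiv:1104.2262.

Belardinelli, G. and B. C. Schipper (2024). Implicit knowledge in unawareness structures. arXiv:2311.03608.

van Benthem, J., J. van Eijck, and B. Kooi (2006). Logics of communication and change. *Information and Computation* 204.

Bojańczyk, M. (2002). Two-way alternating automata and finite models. *Proceedings of ICALP*.

Chandra, A., D. Kozen, and L. Stockmeyer (1981). Alternation. *Journal of the ACM* 28.

van Ditmarsch, H., T. French, F. R. Velázquez-Quesada, and Y. N. Wáng (2018). Implicit, explicit and speculative knowledge. *Artificial Intelligence* 256.

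Fagin, R. and J. Y. Halpern (1988). Belief, awareness, and limited reasoning. *Artificial Intelligence* 34.

Fang, L., Y. Liu, and H. van Ditmarsch (2019). Forgetting in multi-agent modal logics. *Artificial Intelligence* 266.

Halpern, J. Y. and Y. Moses (1992). A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence* 54.

Heifetz, A., M. Meier, and B. C. Schipper (2006). Interactive unawareness. *Journal of Economic Theory* 130.

Jung, J. C. and J. Kołodziejski (2025). Modal separation of fixpoint formulae. *Proceedings of STACS*.

Jung, J. C., J. Kołodziejski, and F. Wolter (2026). Computation and size of interpolants for hybrid modal logics. arXiv:2602.15821.

Jung, J. C. and F. Wolter (2021). Living without Beth and Craig: Definitions and interpolants in the guarded and two-variable fragments. *Proceedings of LICS*.

Kurucz, A., F. Wolter, and M. Zakharyaschev (2025). From interpolating formulas to separating languages and back again. arXiv:2508.12805.

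Lutz, C. and F. Wolter (2011). Foundations for uniform interpolation and forgetting in expressive description logics. *Proceedings of IJCAI*.

Place, T., L. van Rooijen, and M. Zeitoun (2013). Separating regular languages by locally testable and locally threshold testable languages. *Proceedings of FSTTCS*.

Pratt, V. R. (1979). Models of program logics. *Proceedings of FOCS*.

Studer, T. (2009). Common knowledge does not have the Beth property. *Information Processing Letters* 109.
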